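\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\renewcommand{\a}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}

\begin{document}
\title{Stability of Benney-Luke line solitary waves of arbitrary amplitude}
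\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every line solitary wave of the $2$-dimensional Benney-Luke
equation with weak or negligible surface tension is spectrally stable. There is
no restriction on the speed, on the dispersion coefficients or on the transverse
wave number. This verifies the hypothesis in the linear and nonlinear stability
theorems of Mizumachi and Shimabukuro and of Mizumachi, Pego and Quintero, so
these theorems hold for all supersonic solitary waves. The proof converts the
eigenvalue problem into a recurrence relation for Gegenbauer coefficients and
constructs a quadratic form which is monotone along the recurrence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}
This paper is concerned with the Benney-Luke equation \cite{BL64}
\begin{equation}
\label{eq:BL}
\pd_t^2\Phi-\Delta\Phi+a\Delta^2\Phi-b\Delta\pd_t^2\Phi
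+(\pd_t\Phi)(\Delta\Phi)+\pd_t(|\nabla\Phi|^2)=0
\quad\text{on $\R\times\R^2$,}
\end{equation}
an isotropic model for the velocity potential of long water waves. We assume
$0<a<b$ throughout, which means that the inverse Bond number is less than $1/3$.
For each $c>1$ there is a line solitary wave $\varphi_c(x-ct)$, where
$\varphi_c(+\infty)=0$ and
\begin{equation*}
q_c(x):=\varphi_c'(x)=\frac{c^2-1}{c}\sech^2\Bigl(\frac{\a_cx}{2}\Bigr)\,,
\quad \a_c=\sqrt{\frac{c^2-1}{bc^2-a}}\,.
\end{equation*}

As for gravity water waves, the second variation of the energy-momentum
functional at these waves has infinitely many directions of either sign.
Their stability has therefore been studied in exponentially weighted spaces,
following Pego and Weinstein \cite{PW94}. In one dimension, Mizumachi, Pego and
Quintero \cite{MPQ13} showed that spectral stability implies asymptotic
stability in the energy space. In two dimensions, Mizumachi and Shimabukuro
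\cite{MS17} found for every $c>1$ a curve of resonant continuous eigenvalues
through $0$. Assuming that the rest of the spectrum is stable, they proved
asymptotic linear stability \cite{MS17} and nonlinear stability \cite{MS20}.
In these works the spectral hypothesis is verified only for $c$ close to $1$,
by comparison with the KdV equation or the KP-II equation (\cite{Miz15}).
Smallness plays the same role for water waves (\cite{PS16,RS24}), for the
Euler-Poisson system (\cite{RS25}) and for $2$-dimensional FPU lattices
(\cite{Ya26}). It cannot be removed in general, since some large solitary water
waves are unstable (\cite{Lin09}).

We will prove the spectral hypothesis for all $0<a<b$ and all $c>1$
(Theorems~\ref{thm:1} and \ref{thm:2}). Nonlinear stability of all these
solitary waves follows (Corollaries~\ref{cor:2D} and \ref{cor:1D}).

The closest large amplitude results for non-integrable equations that we know
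concern unidirectional models on the line. Martel \cite{Ma06} excluded embedded
eigenvalues for gKdV and BBM by virial identities, and Cuccagna, Del Santo and
Maeda \cite{CDM26} did so for gBBM by analytic continuation. For those equations
an index theorem excludes unstable eigenvalues of orbitally stable waves.
Moreover, only one linear wave has a given frequency, so an eigenfunction in the
weighted space with a purely imaginary eigenvalue has to decay in both
directions (\cite{PW92}). Both facts fail for \eqref{eq:BL}. There are two linear
waves of each frequency and they carry fluxes of opposite signs. An
eigenfunction could thus have an oscillating tail in which the two fluxes
cancel. Excluding such eigenfunctions is the main task of this paper.

Let us explain the method. For a purely imaginary eigenvalue, the symbol of the
eigenvalue problem at infinity is the product of $\xi^2+\nu^2$ and a quadratic
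polynomial with real roots, after a shift of $\xi$. We expand the eigenfunction
in the eigenbasis of $(\nu^2-\pd_x^2)^{-1}\sech^2x$, where $\nu>2$ depends on the
eigenvalue and on the transverse wave number. The result is a three-term
recurrence in $\C^2$ whose coefficients are monotone in a suitable sense
(Section~\ref{sec:reduction}). Next we construct a quadratic form that increases
along the recurrence and is negative at infinity (Section~\ref{sec:monotone}).
It remains to see that the first two rows of the recurrence cannot make this form
negative (Section~\ref{sec:imaginary}). A continuation in the transverse wave
number then excludes unstable eigenvalues (Section~\ref{sec:proof}).

Several ingredients have a history. The spectrum of
$(4-\pd_x^2)^{-1}\sech^2x$ is a standard tool in the KdV limit (see e.g.\
\cite{FP99}), and recurrence relations have been used in stability problems from
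\cite{MeSi61} to \cite{CDG17}. Our quadratic form is a relative of the Tur\'an
determinants for block Jacobi matrices (\cite{Sw18}) and plays the role of the
virial functional in \cite{Ma06}. Lemma~\ref{lem:reference} is a discrete
analogue of a monotonicity theorem of Hartman \cite{Ha61}.

We close with some notation. The spectrum of an operator $T$ is $\sigma(T)$.
We let $L^2_\a=L^2(e^{2\a x}dx)$ on $\R$ or $\R^2$, and $H^k_\a$ are the
corresponding Sobolev spaces. We write $D=-i\pd_x$ and
$\la f,g\ra=\int_\R f\bar g\,dx$. The inner product of $\C^2$ is
$(\cdot,\cdot)$, and $|v|_G^2=(Gv,v)$ for a real symmetric matrix $G$.

\section{Statement of the result}
\label{sec:statement}
Let $A=I-a\Delta$, $B=I-b\Delta$, $r_c=-cq_c$ and $z=x-ct$. The linearization of
\eqref{eq:BL} around $\varphi_c(z)$ for the pair $(\Phi,\pd_t\Phi)$ is generated by
\begin{gather*}
\mL=\mL_0+V\,,\quad
\mL_0=\begin{pmatrix} c\pd_z & 1\\ B^{-1}A\Delta & c\pd_z\end{pmatrix}\,,\quad
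V=-B^{-1}\begin{pmatrix} 0&0\\ v_{1,c}& v_{2,c}\end{pmatrix}\,,\\
v_{1,c}=2r_c'\pd_z+r_c\Delta\,,\quad v_{2,c}=2q_c\pd_z+q_c'\,.
\end{gather*}
We consider $\mL$ in $X=H^1_\a(\R^2)\times L^2_\a(\R^2)$. Replacing $\pd_y$ by
$i\eta$, we obtain $A(\eta)$, $B(\eta)$ and an operator
$\mL(\eta)=\mL_0(\eta)+V(\eta)$ in $H^1_\a(\R)\times L^2_\a(\R)$.

\begin{theorem}
\label{thm:1}
Let $0<a<b$, $c>1$ and $\a\in(0,\a_c)$. Then
\begin{equation*}
\sigma(\mL(\eta))\subset\{\Re\lambda<0\}\enskip\text{for every $\eta\in\R\setminus\{0\}$,}
\qquad \sigma(\mL(0))\subset\{\Re\lambda<0\}\cup\{0\}\,.
\end{equation*}
\end{theorem}

The eigenvalue $0$ of $\mL(0)$ has algebraic multiplicity two
(\cite[Lemma~2.1]{MPQ13}). For small $\eta$ it splits into $\lambda(\pm\eta)$,
where $\lambda(\eta)=i\lambda_1\eta-\lambda_2\eta^2+O(\eta^3)$ with
$\lambda_1,\lambda_2>0$ (\cite[Theorem~2.1]{MS17}). Let $\mathcal{P}(\eta_0)$ be
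the spectral projection of $\mL$ for $\{\lambda(\eta)\}_{|\eta|\le\eta_0}$, and
let $\mathcal{Q}(\eta_0)=I-\mathcal{P}(\eta_0)$.

\begin{theorem}
\label{thm:2}
Let $0<a<b$, $c>1$ and $\a\in(0,\a_c)$. For every sufficiently small $\eta_0>0$,
there exist positive constants $\beta$ and $C$ such that
\begin{gather}
\label{eq:H}
\sigma(\mL|_{\mathcal{Q}(\eta_0)X})\subset\{\Re\lambda\le-\beta\}\,,\\
\label{eq:decay}
\|e^{t\mL}\mathcal{Q}(\eta_0)\|_{B(X)}\le Ce^{-\beta t}\quad\text{for $t\ge0$.}
\end{gather}
\end{theorem}

The inclusion \eqref{eq:H} is the hypothesis (H) of \cite{MS17} and the
hypothesis (S) of \cite{MS20}. Hence the linear asymptotics in
\cite[Theorem~2.3]{MS17} and the nonlinear stability theorem
\cite[Theorem~2.2]{MS20}, which assume nothing else on the speed, are valid for
all $c>1$. In particular, we have the following.

\begin{corollary}
\label{cor:2D}
Let $0<a<b$ and $c_0>1$. There exist $\eps_0,C>0$ with the following property.
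Let $\Phi$ solve \eqref{eq:BL} with
$(\Phi,\pd_t\Phi)|_{t=0}=(\varphi_{c_0}+f_1,r_{c_0}+f_2)$, where
$$\eps:=\|(1+x^2+y^2)\nabla f_1\|_{H^1(\R^2)}+\|(1+x^2+y^2)f_2\|_{H^1(\R^2)}<\eps_0\,.$$
Then the local speed $c(t,y)$ and the phase shift $h(t,y)$ of the modulating line
solitary wave satisfy
$$\|c(t,\cdot)-c_0\|_{L^2}+\|\pd_yh(t,\cdot)\|_{L^2}\le C\eps(1+t)^{-1/4}\,,
\quad \|h(t,\cdot)\|_{L^\infty}\le C\eps\quad\text{for $t\ge0$,}$$
and for every $R>0$,
$(\Phi,\pd_t\Phi)(t,x+c_0t+h(t,y),y)-(\varphi_{c_0},r_{c_0})(x)$ tends to $0$ as
$t\to\infty$ in the energy norm on $\{x>-R\}\times\R$.
\end{corollary}

The case $\eta=0$ of Theorem~\ref{thm:1} is the hypothesis of
\cite[Theorem~2.4]{MPQ13}, because $\pd_z:H^1_\a(\R)\to L^2_\a(\R)$ is an
isomorphism. That theorem now reads as follows, where $U_c=(q_c,r_c)$.

\begin{corollary}
\label{cor:1D}
Let $0<a<b$ and $1<c_1<c_0$. Let $\Phi(t,x)$ be a solution of \eqref{eq:BL}
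independent of $y$, and let $U=(\pd_x\Phi,\pd_t\Phi)$. If
$\eps:=\|U(0)-U_{c_0}\|_{H^1(\R)}$ is sufficiently small, then there exist
$c_+=c_0+O(\eps)$ and a $C^1$-function $x(t)$ such that $x'(t)\to c_+$ and
$$\sup_{t\ge0}\|U(t)-U_{c_0}(\cdot-x(t))\|_{H^1}^2=O(\eps)\,,\quad
\lim_{t\to\infty}\|U(t)-U_{c_+}(\cdot-x(t))\|_{H^1(x\ge c_1t)}=0\,.$$
\end{corollary}

Both theorems will be deduced in Section~\ref{sec:proof} from the next
proposition.

\begin{proposition}
\label{prop:imaginary}
Let $0<a<b$, $c>1$ and $\a\in(0,\a_c)$. If $\lambda\in i\R$, $\eta\in\R$ and
$(\lambda,\eta)\ne(0,0)$, then $\lambda$ is not an eigenvalue of $\mL(\eta)$.
\end{proposition}

\section{Reduction of the eigenvalue problem}
\label{sec:reduction}
In Sections~\ref{sec:reduction}--\ref{sec:imaginary}, we suppose that
Proposition~\ref{prop:imaginary} is false and look for a contradiction. The first
component $\phi\ne0$ of an eigenfunction satisfies
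$$(\lambda-c\pd_z)^2B(\eta)\phi-A(\eta)(\pd_z^2-\eta^2)\phi-3c(q_c\phi')'
+c\eta^2q_c\phi+\lambda(2q_c\phi'+q_c'\phi)=0\,.$$
Let $x=\a_cz/2$, $\lambda=ic\a_c\sigma/2$, $\eta=\a_c\ell/2$ and $S=\sech^2x$.
Taking complex conjugates if necessary, we may assume $\sigma\ge0$. The equation
becomes
\begin{gather}
\label{eq:scaled}
F(D)\phi=4\{3DSD-\sigma(DS+SD)+\ell^2S\}\phi\,,\\
\notag
F(\xi)=K(K+4)-(2\sigma\xi+\ell^2-\sigma^2)(m_2K+4m_1)\,,\quad K=\xi^2+\ell^2\,,
\end{gather}
where $m_1=c^2/(c^2-1)$ and $m_2=bc^2/(bc^2-a)$. From now on, the assumptions on
$a$, $b$ and $c$ are used only through $m_1>m_2>1$.

\subsection{Factorization of the symbol}
\begin{lemma}
\label{lem:symbol}
There exist $r\ge0$, $\nu>2$ and $s,p\in\R$ such that
$$F(\xi-r)=(\xi^2+\nu^2)R(\xi)\,,\quad R(\xi)=\xi^2-s\xi+p\,.$$
Moreover, $\omega=\sigma+3r$, $\gamma=\ell^2+2\sigma r+3r^2$ and $E_0=s-\omega$ satisfy
\begin{gather}
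\label{eq:F1}
\gamma<\nu^2-4\le\gamma-R(\omega)=\gamma-p+\omega E_0\,,\\
\label{eq:F2}
\omega\le3E_0\,,\quad \min(\gamma/3,p)\le E_0^2\,,\\
\label{eq:F3}
2p+\gamma\ge\omega^2\quad\text{if $\omega^2>3\gamma$.}
\end{gather}
In particular, $R(\omega)<0$ and $R$ has real roots $\xi_2<\omega<\xi_1$.
\end{lemma}
\begin{proof}
Let $h=\ell^2-\sigma^2$. For $g\ge0$ and $e\in\R$, put $r=g\sigma$,
$s_0=2(m_2+g)\sigma$ and $f=2rs_0-e-m_2h$. Comparing coefficients, we have
$F(\xi)=(K+4+2r\xi+e)(K-s_0\xi+f)$ provided
\begin{gather}
\label{eq:m1}
4m_1=(m_2+g)(4+e)-gf=(m_2+g)(4+e-4r^2)+ge+gm_2h\,,\\
\notag
Q(e):=e(4+e)-2rs_0(4+e+\ell^2-gh)-gh(4+2e+m_2h)=0\,.
\end{gather}
Let $e_*=4r^2+2\sigma r$. For $g>0$,
\begin{align*}
Q(e_*)/g={}&-4\{(4m_2-3)\sigma^2+\ell^2\}-4(m_2+g)\sigma^2\ell^2\\
&-e_*\{4(m_2-1)\sigma^2+2\ell^2\}+4r^2h+m_2h(4g\sigma^2-h)\,.
\end{align*}
The first line is negative. Since $e_*\ge4r^2$ and
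$h(4g\sigma^2-h)\le4r^2\sigma^2$, the second line is at most
$-4r^2\{3(m_2-1)\sigma^2+\ell^2\}\le0$. Thus the larger root $e(g)$ of $Q$ is real,
exceeds $e_*$ for $g>0$ and is continuous in $g\ge0$ with $e(0)=0$. For $e=e(g)$,
the right-hand side of \eqref{eq:m1} equals $4m_2$ at $g=0$ and is never less than
$4(m_2+g)$. Hence \eqref{eq:m1} holds for some $g>0$, and we obtain the
factorization with
$$\nu^2=4+\ell^2+e-r^2\,,\quad s=s_0+2r\,,\quad p=r^2+\ell^2+rs_0+f\,.$$
These formulas give \eqref{eq:F1}, because
$$\nu^2-4-\gamma=e-e_*=-R(\omega)-(m_2-1)(\sigma^2+\ell^2)\,.$$

Next, $E_0=(2m_2-1)\sigma+r\ge\sigma+r\ge\omega/3$. If $h\le2\sigma r$, then
$\gamma\le\omega(\sigma+r)\le3E_0^2$. If $h>2\sigma r$, then
$\nu^2p=F(-r)\le(r^2+\ell^2+4)(\sigma+r)^2\le\nu^2E_0^2$. This proves \eqref{eq:F2}.

Finally, suppose that $\omega^2-3\gamma=\sigma^2-3\ell^2$ is positive. Every real
zero $\xi$ of $F$ satisfies $2\sigma\xi+h\ge0$. Hence
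$$\xi_2\ge r+\frac\sigma3+\frac{\sigma^2-3\ell^2}{6\sigma}
\ge\frac\omega3+\frac{\omega^2-3\gamma}{6\omega}=\frac{\omega^2-\gamma}{2\omega}>0\,,$$
and \eqref{eq:F3} follows from $p>\omega\xi_2$.
\end{proof}

Let $u=e^{irx}\phi$ and $M=\nu^2-\pd_x^2$. Then \eqref{eq:scaled} reads
\begin{equation}
\label{eq:ODE}
MR(D)u=4\{3DSD-\omega(DS+SD)+\gamma S\}u\,.
\end{equation}
The characteristic exponents $\pm\nu$, $i\xi_1$, $i\xi_2$ are distinct and $S$
decays exponentially. So \eqref{eq:ODE} has bases of solutions asymptotic to the
corresponding exponentials at $+\infty$ and at $-\infty$ (\cite[Chapter~3]{CL55}).
Since $e^{\hat\a x}u\in L^2$ with $\hat\a=2\a/\a_c\in(0,\nu)$, we have
\begin{equation}
\label{eq:u-decay}
|\pd_x^ku(x)|\le C\min(1,e^{-\nu x})\quad\text{for $0\le k\le4$.}
\end{equation}

\subsection{The recurrence relation}
For $n\ge0$, let $e_n$ be the positive multiple of
$\sech^\nu x\,C_n^{\nu+1/2}(\tanh x)$ with $\la Me_n,e_n\ra=1$, where
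$C_n^{\nu+1/2}$ is the Gegenbauer polynomial. These functions form an orthogonal
basis of $L^2(S\,dx)$. The differential equation and the recurrence formulas for
$C_n^{\nu+1/2}$ (\cite[Section~4.7]{Sz75}) give
\begin{gather}
\notag
4Se_n=\kappa_nMe_n\,,\quad e_n'=\sa_{n-1}e_{n-1}-\sa_ne_{n+1}\,,\quad
e_n\tanh x=\frac{\sa_n}{n+\nu}e_{n+1}+\frac{\sa_{n-1}}{n+\nu+1}e_{n-1}\,,\\
\label{eq:an}
\kappa_n=\frac{4}{(n+\nu)(n+\nu+1)}\,,\quad
\sa_n^2=\frac{(j^2-\nu^2)(j^2-1)}{4j^2-1}\Bigr|_{j=n+\nu+1}\,,
\end{gather}
with $\sa_n>0$ for $n\ge0$ and $\sa_{-1}=0$. Put $\hat u_n=\la Mu,i^ne_n\ra$. Then
$D$ acts on the coefficients as
$(\sD\hat u)_n=\sa_n\hat u_{n+1}+\sa_{n-1}\hat u_{n-1}$. Testing \eqref{eq:ODE}
against $i^ne_n$, we get
\begin{equation}
\label{eq:five}
(\sD T\sD-\sD\Sigma-\Sigma\sD+\Pi)\hat u=0\,,
\end{equation}
where $T$, $\Sigma$, $\Pi$ are diagonal and their entries $T_n$, $\Sigma_n$, $\Pi_n$
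are the values at $\kappa=\kappa_n$ of
$$T(\kappa)=1-3\kappa\,,\quad\Sigma(\kappa)=\frac s2-\omega\kappa\,,\quad
\Pi(\kappa)=p-\gamma\kappa\,.$$
Since $\nu>2$, we have $T_n>0$ for $n\ge1$. On the other hand, $T_0>0$ only if
$\nu>3$.

By Claim~\ref{cl:delta}, we can write $\sa_n^2=\delta_n\delta_{n+1}$ with an
increasing and log-concave sequence $\delta_n>0$. Let
$\hat w=T\sD\hat u-\Sigma\hat u$,
$v_n=(u_n,w_n)=\sqrt{\delta_n}(\hat u_n,\hat w_n)$ and $v_{-1}=0$. Then
\eqref{eq:five} becomes
\begin{equation}
\label{eq:rows}
\begin{split}
\delta_nT_n(u_{n+1}+u_{n-1})&=\Sigma_nu_n+w_n\,,\\
\delta_n(w_{n+1}+w_{n-1})&=\delta_n\Sigma_n(u_{n+1}+u_{n-1})-\Pi_nu_n
\end{split}
\end{equation}
for $n\ge0$. If $T_n>0$, this is the same as
\begin{equation}
\label{eq:rec}
v_{n+1}+v_{n-1}=\delta_n^{-1}\bA_nv_n\,,\quad \bA_n=\bA(\kappa_n)\,,\quad
\bA(\kappa)=\frac1T\begin{pmatrix}\Sigma&1\\ \Sigma^2-T\Pi&\Sigma\end{pmatrix}\,.
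\end{equation}
Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\mJ_n=(Jv_n,v_{n+1})$. By \eqref{eq:rows} with $n=0$,
\begin{equation}
\label{eq:J0}
\delta_0\mJ_0=T_0|\delta_0u_1|^2-\Pi_0|u_0|^2\,.
\end{equation}
Since $J\bA_n$ is real symmetric, \eqref{eq:rec} implies
$\Im\mJ_n=\Im\mJ_{n-1}$ for $n\ge1$. Thus every $\mJ_n$ is real.

The decay of $u$ at $+\infty$ is translated into a radiation condition for $v_n$.
\begin{lemma}
\label{lem:radiation}
There is a sequence of integers $N\to\infty$ along which $|v_N|$ is bounded away
from $0$ and $\infty$ and
\begin{equation}
\label{eq:radiation}
v_{N+1}=\Bigl(i+\frac{1}{2\delta_N}\bA_N\Bigr)v_N+o(N^{-1})\,.
\end{equation}
\end{lemma}
\begin{proof}
The eigenvalues of $\bA(0)$ are $\xi_1$ and $\xi_2$, so $G\bA(0)$ is symmetric for
some positive definite $G$. Let
$\mathcal{E}_n=|v_n|_G^2+|v_{n+1}|_G^2-\delta_n^{-1}\Re(G\bA(0)v_n,v_{n+1})$.
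For large $n$, $\mathcal{E}_n$ is comparable to $|v_n|^2+|v_{n+1}|^2$, and
\eqref{eq:rec} gives $\mathcal{E}_n=(1+O(n^{-2}))\mathcal{E}_{n-1}$. If
$\mathcal{E}_n=0$ for some large $n$, then $v_n\equiv0$ by \eqref{eq:rec}, and so
$u=0$. Therefore $\mathcal{E}_n$ has a positive limit.

Let $f$ be $u$ or $(D-s/2)u$. By \eqref{eq:u-decay}, the function
$(1+\tanh x)S^{-1}Mf$ belongs to $L^2(S\,dx)$. Bessel's inequality yields
$$\sum_n\kappa_n^{-1}\Bigl|\hat f_n+\frac{i\sa_n}{n+\nu}\hat f_{n+1}
-\frac{i\sa_{n-1}}{n+\nu+1}\hat f_{n-1}\Bigr|^2<\infty\,.$$
Here $\sqrt{\delta_n}\hat f_n$ is $u_n$ or $w_n+O(n^{-2})$. Using
$v_{n+1}+v_{n-1}=O(n^{-1})$ and $2\delta_n=n+\nu+\frac12+O(n^{-1})$, we obtain
$\sum_nn|v_{n+1}-2iv_n-v_{n-1}|^2<\infty$. Hence
$v_{N+1}-v_{N-1}=2iv_N+o(N^{-1})$ along a sequence. Adding \eqref{eq:rec}, we have
\eqref{eq:radiation}, and the bounds for $|v_N|$ follow from those for
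$\mathcal{E}_N$.
\end{proof}

\section{A monotonicity formula}
\label{sec:monotone}
\subsection{Monotonicity of the coefficients}
We fix $\iota\in\{0,1\}$ and a number $\xi$ as follows.
\begin{enumerate}
\item[(I)] If $\omega^2\le3\gamma$ and $\xi_2<\omega/3$, let $\iota=0$ and $\xi=\omega/3$.
\item[(II)] If $\omega^2\le3\gamma$ and $\xi_2\ge\omega/3$, let $\iota=0$ and take
$\xi$ with $\xi_2<\xi<\min(\omega,p/\omega)$.
\item[(III)] If $\omega^2>3\gamma$, let $\iota=1$ and $\xi=\omega$.
\end{enumerate}
Such a choice is possible in (II) because $0<\xi_2<\omega<\xi_1$ there. In all
cases, $0\le\xi\le\omega$ and $R(\xi)<0$. Let
$\bN(\kappa)=J(e^{-\iota\kappa}\bA(\kappa)-\xi)$.

\begin{lemma}
\label{lem:G}
For $0\le\kappa<1/3$, the matrix $\bN(\kappa)$ is positive definite and
$\bG(\kappa):=J\bN(\kappa)^{-1}J$ is nonincreasing in $\kappa$. Suppose $\iota=0$
and let $W=3\xi^2-2\omega\xi+\gamma$. Then for $v=(u,w)\in\C^2$,
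\begin{equation}
\label{eq:G}
|v|_{\bG(\kappa)}^2=T|u|^2+\frac{|w-(\Sigma-T\xi)u|^2}{\kappa W-R(\xi)}\,,
\quad \kappa W-R(\xi)>0\,.
\end{equation}
In case \emph{(I)}, and also in case \emph{(II)} if $\gamma\ge3p$, we have
\begin{equation}
\label{eq:slack}
-\pd_\kappa|v|_{\bG(\kappa)}^2\ge3\mu|u|^2\,,\quad\text{where $\mu=1$ in \emph{(I)}
and $\mu=2/3$ in \emph{(II)}.}
\end{equation}
\end{lemma}
\begin{proof}
With $q=(w+\Sigma u)/T$, we have $(J\bA v,v)=T|q|^2-\Pi|u|^2$ and
\begin{gather}
\label{eq:square}
(J(\bA-\xi)v,v)=T|q-\xi u|^2+(\kappa W-R(\xi))|u|^2\,,\\
\notag
e^{\iota\kappa}\pd_\kappa(\bN v,v)=(3-\iota T)|q|^2-2\omega\Re q\bar u+(\gamma+\iota\Pi)|u|^2\,.
\end{gather}
By \eqref{eq:square}, $\bN(0)$ is positive definite. The second form is
nonnegative. Indeed, $\omega^2\le3\gamma$ if $\iota=0$, while
$(3-T)(\gamma+\Pi)\ge2p+\gamma\ge\omega^2$ by \eqref{eq:F3} if $\iota=1$. This
proves the first assertion, and \eqref{eq:G} follows by inverting
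\eqref{eq:square}. Differentiating \eqref{eq:G}, we get
$$-\pd_\kappa|v|_{\bG}^2=3|u|^2+2(3\xi-\omega)\Re u\bar m+W|m|^2\,,\quad
m=\frac{w-(\Sigma-T\xi)u}{\kappa W-R(\xi)}\,.$$
In case (I), $3\xi-\omega=0\le W$. In case (II), $\gamma\ge3p\ge3\omega\xi$ and
$\omega/3<\xi<\omega$ imply $W\ge3\xi^2+\omega\xi\ge(3\xi-\omega)^2$. Thus we have
\eqref{eq:slack}.
\end{proof}

We write $\bG_n=\bG(\kappa_n)$ whenever $T_n>0$. Note that $\bG_n\le\bG_{n+1}$.

\subsection{A reference solution}
The sequence $h_n=e^{\iota\kappa_n}/\delta_n$ is strictly decreasing and
log-convex, hence convex. We will compare $v_n$ with the following solution of a
scalar recurrence.

\begin{lemma}
\label{lem:reference}
Suppose $\xi h_N<2$. Then there exist complex numbers $\chi_{-1},\dots,\chi_{N+1}$
and real numbers $\theta_{-1}\ge\theta_0\ge\dots\ge\theta_N>0$ such that
$\rho_n:=|\chi_n|^2\ge1$,
\begin{gather*}
\chi_{n+1}+\chi_{n-1}=\xi h_n\chi_n\,,\quad\theta_n+\theta_{n-1}=h_n\rho_n
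\quad(0\le n\le N)\,,\\
\bar\chi_n\chi_{n+1}=\xi\theta_n+i\quad(-1\le n\le N)\,,\qquad
\rho_N=(1-\xi^2h_N^2/4)^{-1/2}\,,\quad\theta_N=h_N\rho_N/2\,.
\end{gather*}
\end{lemma}
\begin{proof}
Let $\chi_N=\sqrt{\rho_N}$ and $\chi_{N+1}=(\xi\theta_N+i)/\chi_N$, and define
$\chi_n$ and $\theta_n$ by the two backward recurrences. Then
$\rho_{N+1}=\rho_N\ge1$ and $\bar\chi_n\chi_{n+1}=\xi\theta_n+i$. Put
$d_n=\theta_{n-1}-\theta_n$. Since $\rho_{n-1}-\rho_{n+1}=\xi^2h_nd_n$, it
suffices to show $d_n\ge0$. By continuity in $\xi$, we may assume $\xi>0$.

Let $\mathcal{T}_n=\chi_n^2-\chi_{n-1}\chi_{n+1}$ and $\eps_n=h_n-h_{n+1}$. Then
$\mathcal{T}_N=d_N=0$ and
$$\mathcal{T}_n=\chi_n^2+\chi_{n+1}^2-\xi h_n\chi_n\chi_{n+1}\,,\quad
\mathcal{T}_{n+1}=\chi_n^2+\chi_{n+1}^2-\xi h_{n+1}\chi_n\chi_{n+1}\,.$$
Therefore
\begin{align*}
|\mathcal{T}_{n+1}|^2-|\mathcal{T}_n|^2
&=\xi^2\eps_n\{2(\rho_n+\rho_{n+1})\theta_n-(h_n+h_{n+1})\rho_n\rho_{n+1}\}\\
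&=\xi^2\eps_n(\rho_nd_{n+1}-\rho_{n+1}d_n)\,.
\end{align*}
Summing from $n$ to $N-1$, we obtain
$$\eps_n\rho_{n+1}d_n=\xi^{-2}|\mathcal{T}_n|^2
+\sum_{k=n+1}^{N-1}(\eps_{k-1}\rho_{k-1}-\eps_k\rho_{k+1})d_k\,.$$
If $d_k\ge0$ for all $k>n$, then $\rho_{k-1}\ge\rho_{k+1}$ for these $k$, and each
term of the sum is nonnegative because $\eps_{k-1}\ge\eps_k>0$. Thus $d_n\ge0$ by
backward induction.
\end{proof}

\subsection{The monotone quantity}
Let $y_n=\chi_nv_{n+1}-\chi_{n+1}v_n$ and
$$\mathcal{H}_n=\frac{1}{2\theta_n^2}|y_n|_{\bG_{n+1}}^2-\frac{\mJ_n}{\theta_n}\,.$$

\begin{lemma}
\label{lem:monotone}
If $0\le n\le N$ and $T_n>0$, then
\begin{equation}
\label{eq:monotone}
\mathcal{H}_n-\mathcal{H}_{n-1}\ge\frac{1}{2\theta_n^2}|y_n|_{\bG_{n+1}-\bG_n}^2\ge0\,.
\end{equation}
If $N$ is a sufficiently large member of the sequence in
Lemma~\ref{lem:radiation}, then $\mathcal{H}_N<0$.
\end{lemma}
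\begin{proof}
By \eqref{eq:rec} and Lemma~\ref{lem:reference},
\begin{equation}
\label{eq:Dy}
\bG_n(y_n-y_{n-1})=h_n\chi_nJv_n\,.
\end{equation}
Let $Y_n=y_n/\theta_n$, and take the real part of the inner product of
\eqref{eq:Dy} with $Y_n+Y_{n-1}$. The left-hand side gives
$$\frac{\theta_n+\theta_{n-1}}{2}\bigl(|Y_n|_{\bG_n}^2-|Y_{n-1}|_{\bG_n}^2\bigr)
-\frac{\theta_{n-1}-\theta_n}{2}|Y_n+Y_{n-1}|_{\bG_n}^2\,.$$
On the right-hand side, we use
$$\bar\chi_nY_n=\frac{\rho_nv_{n+1}-iv_n}{\theta_n}-\xi v_n\,,\quad
\bar\chi_nY_{n-1}=\xi v_n-\frac{\rho_nv_{n-1}+iv_n}{\theta_{n-1}}\,.$$
Since $(Jv_n,v_n)$ is real, the result is
$(\theta_n+\theta_{n-1})(\mJ_n/\theta_n-\mJ_{n-1}/\theta_{n-1})$. Now
\eqref{eq:monotone} follows from $\theta_{n-1}\ge\theta_n$.

As $N\to\infty$, we have $2\delta_N\theta_N\to1$ and
$\chi_{N+1}/\chi_N=i+\xi h_N/2+O(N^{-2})$. By \eqref{eq:radiation},
$Y_N=(\bA(0)-\xi)v_N+o(1)$, so that $|Y_N|_{\bG_{N+1}}^2=|v_N|_{\bN(0)}^2+o(1)$. Also,
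$$\mJ_N=-i(Jv_N,v_N)+\frac{1}{2\delta_N}(J\bA_Nv_N,v_N)+o(N^{-1})\,.$$
Since $\mJ_N$ is real, $(Jv_N,v_N)=o(1)$ and
$\mJ_N/\theta_N=|v_N|_{\bN(0)}^2+o(1)$. Thus
$\mathcal{H}_N=-\frac12|v_N|_{\bN(0)}^2+o(1)$, which is negative for large $N$.
\end{proof}

\section{Proof of Proposition~\ref{prop:imaginary}}
\label{sec:imaginary}
Fix $N\ge2$ with $\mathcal{H}_N<0$. If $T_0>0$, then \eqref{eq:monotone} gives
$\mathcal{H}_N\ge\mathcal{H}_{-1}\ge0$ because $\mJ_{-1}=0$. Hence $T_0\le0$, that
is, $2<\nu\le3$. Summing \eqref{eq:monotone} over $1\le n\le N$ and using
\eqref{eq:J0}, we have
\begin{equation}
\label{eq:cone}
\frac{\delta_0}{2\theta_0}|y_0|_{\bG_1}^2
+\frac{\delta_0\theta_0}{2\theta_1^2}|y_1|_{\bG_2-\bG_1}^2
+|T_0||\delta_0u_1|^2<-\Pi_0|u_0|^2\,.
\end{equation}
It follows that $\Pi_0<0$ and $u_0\ne0$, and we normalize $u_0=1$. In case (III),
\eqref{eq:F3} gives $p>\gamma$ and $\Pi_0>0$. So we are in case (I) or (II). In the
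rest of this section, we show that \eqref{eq:cone} is incompatible with
\eqref{eq:F1} and \eqref{eq:F2}. The required inequalities for functions of $\nu$
are collected in Claim~\ref{cl:nu}.

\subsection{The first two rows}
Let
\begin{gather*}
t=-T_0\,,\quad d=\kappa_0-\kappa_1=\frac{t+T_1}{3}\,,\quad
P=-\Pi_0=\kappa_0\gamma-p\,,\quad\eps=\sa_0^2T_1\,,\quad q=\delta_0u_1\,,\\
\zeta=\frac{\delta_0\chi_1}{\chi_0}\,,\quad
L=\frac{\theta_0+\theta_{-1}}{2\theta_0}\ge1\,,\quad
\varrho=\frac{\theta_1}{\theta_0}\in(0,1]\,,\quad\tau=\frac{1+\varrho}{2}\,.
\end{gather*}
By Lemma~\ref{lem:reference} with $h_n=1/\delta_n$,
\begin{equation}
\label{eq:zeta}
\Re\zeta=\frac{\xi}{2L}\,,\quad|\Im\zeta|\le\delta_0\,,\quad
L|\zeta|^2=\tau\sa_0^2\,,\quad\Re\frac{\sa_0^2}{\zeta}=\frac{\xi}{2\tau}\,,\quad
\Bigl|\Im\frac{\sa_0^2}{\zeta}\Bigr|\le\delta_1\,.
\end{equation}
We have $\xi^2\le\gamma/3$ in case (I) and $\xi^2\le p$ in case (II). In both cases
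$\xi^2\le\kappa_0\gamma\le\sa_0^2$ by \eqref{eq:F1} and \eqref{eq:A2}. Therefore, by
Claim~\ref{cl:delta} and \eqref{eq:A2},
\begin{equation}
\label{eq:L}
L=\frac{\tau}{\sa_0^2}\Bigl|\frac{\sa_0^2}{\zeta}\Bigr|^2
\le\frac{\tau\delta_1}{\delta_0}+\frac{\xi^2}{4\tau\sa_0^2}\le3\,.
\end{equation}

The equations \eqref{eq:rows} with $n=0$, and the first one with $n=1$, read
\begin{equation}
\label{eq:rows01}
w_0=-tq-\Sigma_0\,,\quad\delta_0w_1=\Sigma_0q+P=\eps(1+u_2)-\Sigma_1q\,.
\end{equation}
Put $E_1=\Sigma_0+\Sigma_1-T_1\xi$ and $\varsigma=\omega d-T_1\xi$. By \eqref{eq:G} and
\eqref{eq:rows01}, the inequality \eqref{eq:cone} becomes
\begin{equation}
\label{eq:cone2}
t|q|^2+LT_1|q-\zeta|^2+\frac{L}{P_1}|Y(q)|^2+\mathcal{S}<P\,,
\end{equation}
where $\mathcal{S}\ge0$ is the second term of \eqref{eq:cone} and
$$Y(q)=P+E_1\zeta+(t\zeta-\varsigma)q\,,\quad
P_1=\kappa_1W-R(\xi)=P-d\gamma+2\Sigma_1\xi-T_1\xi^2>0\,.$$
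Finally, let
$$k=t+LT_1\,,\quad\vartheta=\frac tk\,,\quad
C_0=P-\frac{P-d\gamma}{L}-\frac{\omega^2d^2}{k}\,.$$
Since $\omega^2\le3\gamma$, $3d=t+T_1$ and $\vartheta LT_1=tLT_1/k$, we have
\begin{equation}
\label{eq:C0}
C_0\ge\Bigl(1-\frac1L\Bigr)(P-\vartheta d\gamma)\,,\qquad
t(1-\vartheta)=\vartheta LT_1\le\frac k4\,.
\end{equation}

\subsection{A lower bound for $P$}
\begin{lemma}
\label{lem:lower}
We have $C_0\ge0$, $3p\le\gamma$ and
\begin{equation}
\label{eq:lower}
p\le E_0^2\le t(P-\vartheta\tau\eps)\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $q_0=(1-\vartheta)\zeta$ and $P'=P-\vartheta\tau\eps$. Completing the square in
\eqref{eq:cone2}, we have $k|q-q_0|^2+LP_1^{-1}|Y(q)|^2<P'$. So $P'>0$ and, by the
Cauchy-Schwarz inequality,
\begin{equation}
\label{eq:CS1}
|Y(q_0)|^2<P'\Bigl(\frac{P_1}{L}+\frac{|t\zeta-\varsigma|^2}{k}\Bigr)\,.
\end{equation}
Let $E_2=\Sigma_0+\Sigma_1-(1-\vartheta)\omega d$. Using \eqref{eq:zeta},
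$\Sigma_1-\Sigma_0=\omega d$ and $T_1/k=(1-\vartheta)/L$, we find
$$Y(q_0)=P'+E_2\zeta\,,\quad
\frac{P_1}{L}+\frac{|t\zeta-\varsigma|^2}{k}=\frac{E_2\xi}{L}+\vartheta t|\zeta|^2+P-C_0\,.$$
Since $\vartheta t|\zeta|^2+\vartheta\tau\eps=t|\zeta|^2$, the inequality \eqref{eq:CS1}
reduces to $E_2^2|\zeta|^2<P'(t|\zeta|^2-C_0)$. By \eqref{eq:L} and \eqref{eq:A1},
$$3(E_2-E_0)=\omega\{1-t-(L-1)\vartheta T_1\}\ge0\,.$$
Combining these with \eqref{eq:C0}, we obtain
\begin{equation}
\label{eq:E0}
E_0^2<P'\Bigl\{t+\frac{(L-1)(\vartheta d\gamma-P)}{\tau\sa_0^2}\Bigr\}\,.
\end{equation}

We claim that $E_0^2<P$. This is clear if $P\ge\vartheta d\gamma$. Otherwise
$\vartheta>0$, and $Z:=P/(\vartheta\eps)$ lies in $(\tau,2)$ because $d\gamma\le2\eps$ by
\eqref{eq:F1} and \eqref{eq:A3}. Since $\tau\ge1/2$, we have $1-\tau/Z\le3/4$ and
$(1-\tau/Z)(2-Z)\le1/2$. Hence \eqref{eq:E0} and \eqref{eq:C0} give
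$$\frac{E_0^2}{P}<\frac{3t}{4}+(L-1)\vartheta T_1\le\frac{3t+k}{4}\le t+T_1\le1\,,$$
which proves the claim.

If $p>\kappa_1\gamma$, then \eqref{eq:F2} implies
$P<d\gamma\le\kappa_1\gamma\le\min(\gamma/3,p)\le E_0^2$, contrary to the claim. Thus
$p\le\kappa_1\gamma\le\gamma/3$ and $P\ge d\gamma$. Now the lemma follows from
\eqref{eq:F2}, \eqref{eq:C0} and \eqref{eq:E0}.
\end{proof}

\subsection{An upper bound for $P$}
\begin{lemma}
\label{lem:upper}
We have $P\le(\tau+x_*)\eps$, where $x_*=2/3$ in case \emph{(I)} and $x_*=7/8$ in
case \emph{(II)}.
\end{lemma}
\begin{proof}
We may assume $P>\eps$. By \eqref{eq:rows01} and
$\chi_2/\chi_1=\xi/\delta_1-\delta_0/\zeta$,
$$\eps\Bigl(u_2-\frac{\chi_2}{\chi_1}u_1\Bigr)=P-\eps+Zq\,,\quad
Z:=E_1+\frac{\eps}{\zeta}\,.$$
Since $3p\le\gamma$, we can use \eqref{eq:slack}. As
$\delta_0\theta_0\rho_1/(2\theta_1^2)=\sa_0^2\tau/\varrho^2\ge\sa_0^2/\varrho$, we get
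$$\mathcal{S}\ge\frac{\Gamma}{\eps^2}|P-\eps+Zq|^2\,,\quad
\Gamma=\frac{\mu\sa_0^2(T_2-T_1)}{\varrho}\,.$$
Substitute this and $LP_1^{-1}|Y|^2\ge2\Re Y-P_1/L$ into \eqref{eq:cone2}. With
$q_1=\omega d/k-\bar\zeta$ and $C_1=(1-1/L)P+d(\gamma-\omega\xi)/L$, the result is
$$k|q-q_1|^2+\frac{\Gamma}{\eps^2}|P-\eps+Zq|^2<k|q_1|^2-\tau\eps-C_1=t|\zeta|^2-C_0\,.$$
By the Cauchy-Schwarz inequality and $C_0\ge0$,
$$|P-\eps+Zq_1|^2<\frac{|Z|^2}{k}\bigl(k|q_1|^2-C_1\bigr)+\frac{t|\zeta|^2\eps^2}{\Gamma}\,.$$
Expanding the left-hand side, we have
\begin{equation}
\label{eq:CS2}
P^2-\eps^2+2(P-\eps)C_2+\frac{C_1|Z|^2}{k}<\frac{t|\zeta|^2\eps^2}{\Gamma}\,,
\end{equation}
where
$$C_2=\Re(Zq_1)-\eps=E_1\Bigl(\frac{\omega d}{k}-\frac{\xi}{2L}\Bigr)
+\theta\xi\Bigl(\frac{\omega d}{k}-\frac{\xi}{L}\Bigr)\,,\quad
\theta=\frac{T_1}{2\tau}\le\frac12\,.$$

Let us show that $2(P-\eps)C_2+C_1|Z|^2/k\ge0$. Note that $k\le3Ld$, and that
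$E_1-E_0\ge\omega(2\kappa_1-\kappa_0)\ge0$ because $\xi\le\omega$. In case (I), both $C_1$
and $C_2$ are nonnegative. In case (II), we have $\xi\le p/\omega\le E_0\le E_1$ and
$\Re Z=E_1+\theta\xi$. Hence
$$-LC_2\le\frac{\xi}{6}(E_1+4\theta\xi)\le\frac{\xi}{4}(E_1+2\theta\xi)\le\frac{|Z|^2}{4}\,.$$
Moreover $\gamma-\omega\xi\ge\gamma-p\ge3P/2$, so that $C_1\ge3dP/2\ge kP/(2L)$. The
desired inequality follows.

Now $\xi^2\le\gamma/3$ in both cases, and $\delta_0^2=\sa_0^2\delta_0/\delta_1\le2\sa_0^2/3$
by Claim~\ref{cl:delta} and \eqref{eq:A2}. So \eqref{eq:zeta} and \eqref{eq:F1} give
$|\zeta|^2\le\frac23\sa_0^2+\frac1{12}(\nu^2-4)$. By \eqref{eq:CS2} and \eqref{eq:A4},
$$\frac{P^2}{\eps^2}<1+\frac{5\varrho}{3\mu}\,.$$
This proves the lemma, because
$1+\frac53\varrho\le(\frac76+\frac\varrho2)^2$ and
$1+\frac52\varrho\le(\frac{11}{8}+\frac\varrho2)^2$ for $0\le\varrho\le1$.
\end{proof}

\subsection{End of the proof}
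By Lemmas~\ref{lem:lower} and \ref{lem:upper}, \eqref{eq:C0}, \eqref{eq:L} and
\eqref{eq:A1},
\begin{equation}
\label{eq:E0-final}
\frac{E_0^2}{\eps}\le tx_*+t(1-\vartheta)\le tx_*+\frac{t+3T_1}{4}
\le\Bigl(x_*-\frac18\Bigr)t+\frac38\,.
\end{equation}
Next, $\omega\le(1+y_*)E_0$, where $y_*=2$ in case (I) and $y_*=1/2$ in case (II).
In case (I) this is \eqref{eq:F2}. In case (II), $R(\omega/3)\ge0$ and $p\le E_0^2$
imply $(2\omega-3E_0)(\omega+3E_0)\le0$. Thus \eqref{eq:F1} and \eqref{eq:lower} give
$$\kappa_0(\nu^2-4)\le P+(1-\kappa_0)p+\kappa_0\omega E_0\le P+(1+y_*\kappa_0)E_0^2\,.$$
Using \eqref{eq:A3}, \eqref{eq:E0-final} and $\kappa_0=(1+t)/3$, we arrive at
$$\frac{5+3t}{2}\le1+x_*+\Bigl(1+\frac{y_*(1+t)}{3}\Bigr)
\Bigl\{\Bigl(x_*-\frac18\Bigr)t+\frac38\Bigr\}$$
for some $t\in[0,1]$. The right-hand side is convex in $t$. Its values at $t=0$ and
$t=1$ are $55/24$ and $137/36$ in case (I), and $37/16$ and $27/8$ in case (II).
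They are smaller than the values $5/2$ and $4$ of the left-hand side. This
contradiction completes the proof of Proposition~\ref{prop:imaginary}.\qed

\section{Proof of Theorems~\ref{thm:1} and \ref{thm:2}}
\label{sec:proof}
Let $X_\eta$ be $H^1_\a(\R)\times L^2_\a(\R)$ with the norm
$\bigl(\|f_1\|_{H^1_\a}^2+\eta^2\|f_1\|_{L^2_\a}^2+\|f_2\|_{L^2_\a}^2\bigr)^{1/2}$.
Then $X$ is the direct integral of the spaces $X_\eta$. First we confine the
spectrum to a compact set, by an argument similar to that in
\cite[Section~7]{MS17}.

\begin{lemma}
\label{lem:high}
There exist $\beta_0,K>0$ such that $\|(\lambda-\mL(\eta))^{-1}\|_{B(X_\eta)}$ is
uniformly bounded for $\Re\lambda\ge-\beta_0$ and $|\lambda|+|\eta|\ge K$. The spectrum
of $\mL(\eta)$ in $\{\Re\lambda>-\beta_0\}$ consists of isolated eigenvalues of finite
multiplicity.
\end{lemma}
\begin{proof}
Let $\zeta\in\R+i\a$ and
$\Omega^2=(\zeta^2+\eta^2)\frac{1+a(\zeta^2+\eta^2)}{1+b(\zeta^2+\eta^2)}$. The
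symbol of $(\lambda-\mL_0(\eta))^{-1}$ is
$$\frac{1}{(\lambda-\lambda_+)(\lambda-\lambda_-)}
\begin{pmatrix}\lambda-ic\zeta&1\\-\Omega^2&\lambda-ic\zeta\end{pmatrix}\,,
\quad\lambda_\pm=ic\zeta\pm i\Omega\,.$$
By Claims~4.2 and 4.3 and the proof of Claim~4.4 in \cite{MS17}, $1+|\Omega|$ is
comparable to $1+|\zeta|+|\eta|$ and
$$|\Im\Omega|\le\a\sqrt{\frac{1-a\a^2}{1-b\a^2}}<\a c\,.$$
So $\Re\lambda_\pm\le-2\beta_0$ for some $\beta_0>0$. If $\Re\lambda\ge-\beta_0$, then
$|(\lambda-\lambda_+)(\lambda-\lambda_-)|$ is bounded below by a constant multiple of
$1+|\Omega|+|\lambda-ic\zeta|$. Hence $(\lambda-\mL_0(\eta))^{-1}$ is bounded on
$X_\eta$ uniformly in $\lambda$ and $\eta$. It follows that this operator tends to $0$
strongly as $|\lambda|\to\infty$, locally uniformly in $\eta$.

Since $v_{1,c}=cq_c''-c\Delta(q_c\,\cdot)$ and $v_{2,c}=2\pd_z(q_c\,\cdot)-q_c'$, the
operator $V(\eta)$ is compact and norm continuous in $\eta$, and
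$\|V(\eta)\|_{B(X_\eta)}=O((1+|\eta|)^{-1})$. Therefore
$\|(\lambda-\mL_0(\eta))^{-1}V(\eta)\|_{B(X_\eta)}\to0$ as
$|\lambda|+|\eta|\to\infty$. The lemma follows from a Neumann series and the analytic
Fredholm theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The operator $\mL(\eta)-\mL(0)$ is bounded and norm continuous in $\eta$. By
Proposition~\ref{prop:imaginary} and Lemma~\ref{lem:high}, the boundary of the half
disc $\{\Re\lambda>0,\ |\lambda|<K\}$ lies in the resolvent set of $\mL(\eta)$ for
every $\eta\ne0$. The corresponding Riesz projection is continuous in $\eta\ne0$ and
vanishes for $|\eta|\ge K$. So it vanishes for all $\eta\ne0$, which proves the first
assertion. An eigenvalue of $\mL(0)$ with positive real part would persist for
small $\eta\ne0$. Hence there is none, and the second assertion follows from
Proposition~\ref{prop:imaginary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
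By Theorem~\ref{thm:1} and Lemma~\ref{lem:high}, there is $\beta_1\in(0,\beta_0)$
such that $0$ is the only point of $\sigma(\mL(0))$ in $\{\Re\lambda\ge-\beta_1\}$.
Let $\eta_0$ be small. For $|\eta|\le\eta_0$, the spectrum of $\mL(\eta)$ in this half
plane is $\{\lambda(\pm\eta)\}$, with total multiplicity two. Its Riesz projection
$\mathcal{P}_\eta$ is continuous in $\eta$ and is the fiber of $\mathcal{P}(\eta_0)$.
By compactness and Lemma~\ref{lem:high},
$(\lambda-\mL(\eta))^{-1}(I-\mathcal{P}_\eta)$ is uniformly bounded for
$\Re\lambda\ge-\beta_1$ and $|\eta|\le\eta_0$.

For $\eta_0\le|\eta|\le K$, Theorem~\ref{thm:1}, Lemma~\ref{lem:high} and compactness
give $\beta\in(0,\beta_1]$ such that $(\lambda-\mL(\eta))^{-1}$ is uniformly bounded for
$\Re\lambda\ge-\beta$. The range $|\eta|\ge K$ is covered by Lemma~\ref{lem:high}. By
the Plancherel theorem,
$$\sup_{\Re\lambda\ge-\beta}\|(\lambda-\mL)^{-1}\mathcal{Q}(\eta_0)\|_{B(X)}<\infty\,.$$
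This implies \eqref{eq:H}, and \eqref{eq:decay} follows from the Gearhart-Pr\"uss
theorem (\cite{Pr84}).
\end{proof}

\appendix
\section{Miscellaneous estimates of the coefficients}
\label{sec:ap}
This appendix contains the facts about the sequences \eqref{eq:an} that were used
above.

\begin{claim}
\label{cl:delta}
Let $\nu>2$. There is a strictly increasing, log-concave sequence $\delta_n>0$ such
that
$$\delta_n\delta_{n+1}=\sa_n^2\,,\quad
\frac{\sa_1}{\sa_0}\le\frac{\delta_1}{\delta_0}\le\frac{\sa_1^2}{\sa_0^2}\,,\quad
2\delta_n=n+\nu+\frac12+O(n^{-1})\,.$$
\end{claim}
\begin{proof}
For $j>\nu$,
$$\frac{d}{dj}\log\frac{(j^2-\nu^2)(j^2-1)}{4j^2-1}
=2\int_0^\infty e^{-jx}\Bigl(\cosh\nu x+\cosh x-\cosh\frac x2\Bigr)\,dx\,.$$
Hence $g_n=\log(\sa_{n+1}^2/\sa_n^2)$ is positive, decreasing and convex, and tends to
$0$. The sequence $l_n=\sum_{k\ge0}(-1)^kg_{n+k}$ is positive and decreasing, and
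$l_n+l_{n+1}=g_n$. Thus $g_n/2\le l_n\le g_n$, and $l_n\le g_{n-1}/2$ for $n\ge1$. In
particular $l_n=n^{-1}+O(n^{-2})$. Let $\delta_n=\sa_ne^{-l_n/2}$. Then
$\delta_{n+1}/\delta_n=e^{l_n}$, and all the assertions follow because
$2\sa_n=n+\nu+1+O(n^{-1})$.
\end{proof}

\begin{claim}
\label{cl:nu}
Let $2<\nu\le3$, $t=-T_0$, $d=\kappa_0-\kappa_1$ and $\eps=\sa_0^2T_1$. Then
\begin{gather}
\label{eq:A1}
0\le t\le1\,,\quad d\le\kappa_1\le\frac13\,,\quad T_1\le\frac{1-t}{2}\,,\\
\label{eq:A2}
\frac94\le\frac{\sa_1^2}{\sa_0^2}\le\frac52\,,\quad\kappa_0(\nu^2-4)\le\sa_0^2\,,\\
\label{eq:A3}
d(\nu^2-4)\le2\eps\,,\quad\kappa_0(\nu^2-4)\ge\frac{5+3t}{2}\eps\,,\\
\label{eq:A4}
\frac{t}{T_2-T_1}\Bigl(\frac23+\frac{\nu^2-4}{12\sa_0^2}\Bigr)\le\frac53\,.
\end{gather}
\end{claim}
\begin{proof}
We have \eqref{eq:A1} from $1/3\le\kappa_0\le2/3$, $\kappa_1\le1/3$ and
$\kappa_0\le2\kappa_1$. By \eqref{eq:an},
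$$\sa_0^2=\frac{\nu(\nu+2)}{2\nu+3}\,,\quad
\frac{\sa_1^2}{\sa_0^2}=2\Bigl(1+\frac{1}{\nu(\nu+2)}\Bigr)\Bigl(1+\frac{1}{2\nu+5}\Bigr)\,,\quad
\frac{\nu^2-4}{\eps}=\frac{(\nu+1)(\nu+2)(2\nu+3)}{\nu(\nu+5)}\,.$$
The middle expression decreases from $5/2$ to $128/55$ on $[2,3]$. The second
inequality in \eqref{eq:A2} is equivalent to $(\nu-3)(\nu^2-4\nu-8)\ge0$. The first
inequality in \eqref{eq:A3} is equivalent to $4(2\nu+3)\le\nu^2(\nu+5)$, and the second
follows from $(5+3t)/2=1+9\kappa_0/2$ and
$$\frac{\nu^2-4}{\eps}-\frac{1}{\kappa_0}-\frac92
=\frac{(\nu-2)(3-\nu)(\nu-1)(\nu+4)}{4\nu(\nu+5)}\ge0\,.$$
Finally, let $h=\nu-2$. The function $(\nu+2)(\nu+3)(\nu+4)/\nu$ is convex and equals
$60$ at $\nu=2$ and $70$ at $\nu=3$. Hence
$$\frac{t}{T_2-T_1}=\frac{(3-\nu)(\nu+2)(\nu+3)(\nu+4)}{24\nu}
\le\frac52(1-h)\Bigl(1+\frac h6\Bigr)\,,\quad
\frac{\nu^2-4}{12\sa_0^2}\le\frac{7h}{24}\,.$$
Since $(1-h)(1+h/6)(1+7h/16)\le1$ for $0\le h\le1$, we obtain \eqref{eq:A4}.
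\end{proof}

\end{document}
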